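# Complex structures on 2-step nilpotent Lie algebras: a short proof of Barberis's structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barberis described the 2-step nilpotent Lie algebras with a complex structure in terms of linear data. We give a short proof, which reduces her main theorem to the fact that a complex linear map is determined by its values on a real form. Three side conditions in her statement fail for general Hermitian metrics. We prove the rest of the theorem for every metric, and the whole theorem for a suitable metric. The same identity gives her description of 3-step complex structures.

## 1. Introduction

All vector spaces are real and finite dimensional unless stated otherwise. A space with an endomorphism $J$ satisfying $J^2=-1$ is regarded as a complex space. A Lie algebra $\mathfrak n$ with commutator $\mathfrak n'$ and center $\mathfrak z$ is *2-step nilpotent* if $0\ne\mathfrak n'\subset\mathfrak z$. We call $J$ *integrable*, or a *complex structure* on $\mathfrak n$, if
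$$N(x,y)=[x,y]-[Jx,Jy]+J\big([Jx,y]+[x,Jy]\big)$$
vanishes. We write $W=\mathfrak n'+J\mathfrak n'$.

Following [CFGU], put $Z_0=0$ and $Z_\ell=\{x:[x,\mathfrak n]+[Jx,\mathfrak n]\subset Z_{\ell-1}\}$. Then $J$ is *$t$-step* if $t$ is the least integer with $Z_t=\mathfrak n$. Since $Z_1=\mathfrak z\cap J\mathfrak z$, a complex structure on a 2-step nilpotent algebra is 2-step exactly when $W$ is central.

**Known results.** Gao, Zhao and Zheng [GZZ] proved that every complex structure on a 2-step nilpotent Lie algebra is 2-step or 3-step. Barberis's main theorem [B, Theorem 5.13] describes the 2-step structures by "complex 2-step data". The 3-step structures are described in [B, Theorem 6.4, Corollary 6.5]. I know of no other proof of these descriptions. Barberis, Moroianu and Tolcachier [BMT] recently settled the existence of complex structures on 2-step nilpotent algebras of dimension 8.

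Our main tool, the decomposition of the bracket by type, is classical. It underlies the Riemann bilinear relation for holomorphic torus bundles of Catanese [C] and Catanese–Frediani [CF]. The map $j$ below is due to Kaplan. No result from the literature is used in the proofs, beyond elementary linear algebra.

**What is new.**

1. *A shorter proof of the main theorem (§3).* The route in [B] rewrites $N=0$ as a commutation condition on an auxiliary operator $S$, and then analyses the components and the kernel of $S$ (items 5.1–5.5 and 5.8 there). We split the bracket by type before dualizing it. That analysis is then replaced by a single transposition, and $S$ appears only to match the original statement.
2. *A necessary correction (§4).* Read literally, [B, Theorem 5.13] is false: conditions (E1)–(E3) below cannot be imposed for every Hermitian metric. We give a counterexample and prove that they always hold for a suitable metric. Thus every pair $(\mathfrak n,J)$ does arise exactly as stated there. The hypothesis that there is no complex abelian factor is not needed.
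3. *The 3-step case (§5).* It follows from the same identity, without the lemmas on abelian ideals in [B, §4]. The theorem of [GZZ] becomes a consequence instead of an input.
4. *An existence criterion with no case distinction (§6).* To my knowledge it has not been recorded before.

## 2. The main theorem

Let $\mathfrak v$ be a Hermitian vector space. Each $T\in\mathfrak{so}(\mathfrak v)$ is the sum of the skew maps $T_\pm=\frac12(T\mp JTJ)$. The part $T_+$ commutes with $J$, so it lies in $\mathfrak u(\mathfrak v)$. The part $T_-$ anticommutes with $J$, and so does $\frac12[J,T]=JT_-$.

An alternating map $[\,,]$ from $\mathfrak v\times\mathfrak v$ to a Euclidean space $\mathfrak c$ is equivalent to a linear map $j:\mathfrak c\to\mathfrak{so}(\mathfrak v)$, through
$$\langle j(z)v,w\rangle=\langle z,[v,w]\rangle. \tag{1}$$
The brackets span $\mathfrak c$ if and only if $j$ is injective. Write $j_\pm(z)=j(z)_\pm$.

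A **datum** consists of:

- a Hermitian space $\mathfrak v$, a Euclidean space $\mathfrak b$, and an injective linear map $j_0:\mathfrak b\to\mathfrak{so}(\mathfrak v)$, which by (1) defines a metric Lie algebra $\mathfrak n_0=\mathfrak b\oplus\mathfrak v$ with central commutator $\mathfrak b$;
- a vector space $\mathfrak z_1$, nonzero if $\mathfrak b=0$, and a linear map $\psi:\mathfrak z_1\oplus\mathfrak b\to\mathfrak u(\mathfrak v)$;
- a decomposition $\mathfrak b=\mathfrak p_+\oplus\mathfrak p_-\oplus\mathfrak a_1$ with $\mathfrak a_1\perp(\mathfrak p_+\oplus\mathfrak p_-)$, such that

$$j_0=(j_0)_\pm\ \text{on }\mathfrak p_\pm,\qquad \psi\ \text{is injective on }\mathfrak z_1\oplus\mathfrak p_+,\qquad \psi(\mathfrak p_-)=0. \tag{D}$$

A **model** of the datum is the space
$$\mathfrak n=(\mathfrak z_1\oplus J\mathfrak z_1)\oplus\mathfrak b\oplus J\mathfrak b\oplus\mathfrak v,$$
with a Hermitian inner product that extends that of $\mathfrak n_0$ and makes the four summands orthogonal. The first three summands are central. The bracket on $\mathfrak v$ takes values in $\mathfrak c=\mathfrak z_1\oplus\mathfrak b\oplus J\mathfrak b$ and is given by
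$$j(z)=\psi(z),\qquad j(b)=j_0(b),\qquad j(Jb)=\tfrac12[J,j_0(b)]+\psi(b) \tag{2}$$
for $z\in\mathfrak z_1$ and $b\in\mathfrak b$.

These are the data and the construction of [B, Definition 5.10, Proposition 5.11], except that [B] also requires:

- **(E1)** $J\mathfrak z_1\perp\mathfrak z_1$. Equivalently $J\mathfrak z_1\perp\mathfrak c$, so that (1) extends $j$ by zero on $J\mathfrak z_1$.
- **(E2)** $\pi(\ker\psi)\subset\ker\psi$, where $\pi:\mathfrak z_1\oplus\mathfrak b\to\mathfrak b$ is the projection.
- **(E3)** $\operatorname{Im}(j_0)_+\cap\operatorname{Im}\psi=0$.

Now let $J$ be a 2-step complex structure on a 2-step nilpotent Lie algebra $\mathfrak n$, and put $\mathfrak q=\mathfrak n'\cap J\mathfrak n'$. A Hermitian inner product gives an injective map $j:\mathfrak n'\to\mathfrak{so}(W^\perp)$. As in [B], set
$$S(z)=j(Jz)-Jj(z)\quad(z\in\mathfrak q),\qquad P_+=\mathfrak q\cap\ker j_-,\qquad P_-=\ker S,$$
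and let $A$ be the orthogonal complement of $P_++P_-$ in $\mathfrak q$.

**Theorem 1.** *Let $J$ be a 2-step complex structure on a 2-step nilpotent Lie algebra $\mathfrak n$.*

**(a)** *For every Hermitian inner product, $(\mathfrak n,J,\langle\,,\rangle)$ is a model of a datum in which:*

- (i) *$\mathfrak v=W^\perp$, with the restriction of $J$;*
- (ii) *$\mathfrak z_1$ is the orthogonal complement of $\mathfrak q$ in $\mathfrak n'$;*
- (iii) *$\mathfrak p_\pm\oplus J\mathfrak p_\pm=P_\pm$ and $\mathfrak a_1\oplus J\mathfrak a_1=A$;*
- (iv) *$\mathfrak n_0=\mathfrak b\oplus\mathfrak v$ has the restricted inner product, and $j_0=j|_{\mathfrak b}$;*
- (v) *$\psi=j$ on $\mathfrak z_1$, and $\psi(b)$ is the skew-symmetric part of $S(b)$ for $b\in\mathfrak b$.*

**(b)** *For a suitable Hermitian inner product, (a) holds with (E1)–(E3) as well.*

**(c)** *Conversely, in every model of a datum, $J$ is a 2-step complex structure.*

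## 3. Proof of Theorem 1(a) and (c)

For any bracket and any $J$ with $J^2=-1$, put
$$\beta_\pm(x,y)=\tfrac12\big([x,y]\pm[Jx,Jy]\big).$$
Then $N(x,y)=2\beta_-(x,y)+2J\beta_-(x,Jy)$. Hence
$$J\text{ is integrable}\iff \beta_-(x,Jy)=J\beta_-(x,y)\ \text{ for all }x,y. \tag{3}$$

**Lemma 2.** *Let $\mathfrak c$ be a real subspace of a Hermitian space $\mathfrak n$. Put $\mathfrak q=\mathfrak c\cap J\mathfrak c$, $\mathfrak z_1=\mathfrak c\cap\mathfrak q^\perp$ and $\mathfrak v=(\mathfrak c+J\mathfrak c)^\perp$. Consider a bracket with values in $\mathfrak c$ for which $\mathfrak c+J\mathfrak c$ is central. Then $J$ is integrable if and only if $j_-$ vanishes on $\mathfrak z_1$ and is complex linear on $\mathfrak q$, that is, $j_-(Jz)=Jj_-(z)$ for $z\in\mathfrak q$.*

*Proof.* It suffices to test (3) on $\mathfrak v$. There (1) gives
$$\langle j_\pm(z)v,w\rangle=\langle z,\beta_\pm(v,w)\rangle. \tag{4}$$
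So $j_-(\mathfrak z_1)=0$ says that $\beta_-$ takes values in $\mathfrak q$. This is necessary for (3), which makes the values of $\beta_-$ span a complex subspace of $\mathfrak c$. When it holds, (3) may be tested against vectors $z\in\mathfrak q$, and
$$\big\langle z,\ \beta_-(v,Jw)-J\beta_-(v,w)\big\rangle=\big\langle (j_-(Jz)-Jj_-(z))v,\ w\big\rangle.\qquad\square$$

**Proof of (c).** The bracket is nonzero and has central values, so it defines a 2-step nilpotent Lie algebra. By (2), $j_-(\mathfrak z_1)=0$ and $j_-(Jb)=Jj_-(b)$ for $b\in\mathfrak b$. Thus $J$ is integrable by Lemma 2. It is 2-step because $\mathfrak c+J\mathfrak c$ is central. $\square$

**Proof of (a).** Apply Lemma 2 with $\mathfrak c=\mathfrak n'$. We have the orthogonal sum $\mathfrak n=(\mathfrak z_1\oplus J\mathfrak z_1)\oplus\mathfrak q\oplus\mathfrak v$. For any orthogonal splitting $\mathfrak q=\mathfrak b\oplus J\mathfrak b$, put
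$$j_0=j|_{\mathfrak b},\qquad \psi(z+b)=j_+(z+Jb)\quad(z\in\mathfrak z_1,\ b\in\mathfrak b). \tag{5}$$
Since $j_-(z)=0$ and $j_-(Jb)=Jj_-(b)$, the equation $j=j_++j_-$ is exactly (2). The map $j_0$ is injective because $j$ is, and $\mathfrak z_1\oplus\mathfrak b\neq0$ because $\mathfrak n'\ne0$.

It remains to fit $\mathfrak b$ to $P_\pm$. Complex linearity of $j_-$ gives $S(z)=j_+(Jz)-Jj_+(z)$, where the first term is skew and the second is symmetric. This proves (v) and shows that
$$P_-=L\cap JL,\qquad\text{where }L=\ker j_+.$$
So $P_+$ and $P_-$ are both complex subspaces. They meet in $0$ because $j$ is injective.

By the singular value decomposition, $P_+$ and $P_-$ have unitary bases whose mutual Hermitian products are real. Choose also a unitary basis of $A$. Let $\mathfrak p_+,\mathfrak p_-,\mathfrak a_1$ be the real spans of the three bases, and let $\mathfrak b$ be their sum. Then $\mathfrak q=\mathfrak b\oplus J\mathfrak b$ is orthogonal and (iii) holds.

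Finally, (D) follows from (iii) and (5), because $j$ is injective, $j_-$ vanishes on $\mathfrak z_1\oplus P_+$, and $j_+$ vanishes on $P_-$. $\square$

## 4. The conditions (E1)–(E3)

### They can fail for a given metric

A *complex abelian factor* is a nonzero abelian complex ideal with a complementary complex ideal. Such a factor is central and meets $W$ in $0$. Conversely, a central complex line outside $W$ is such a factor: take any complex complement containing $W$.

**Example 3.** Let $\mathfrak v=\mathbb C^2$, and choose linearly independent $T_1,T_2\in\mathfrak u(\mathfrak v)$. The map $B(s,t)=(-\bar t,\bar s)$ is skew, antilinear and invertible. Let
$$\mathfrak n=(\mathbb Cx_1\oplus\mathbb Cx_2)\oplus\mathbb Cy\oplus\mathfrak v$$
be an orthogonal sum of three Hermitian spaces, with the first two central. Define a bracket with values in $\mathfrak c=\operatorname{span}_{\mathbb R}(x_1,x_2,y,Jy)$ by
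$$j(x_1)=T_1,\quad j(x_2)=T_2,\quad j(y)=T_1+B,\quad j(Jy)=T_2+JB.$$
By Lemma 2, $J$ is a 2-step complex structure. Since $j$ is injective, $\mathfrak n'=\mathfrak c$, $\mathfrak q=\mathbb Cy$ and $\mathfrak z_1=\mathbb Rx_1\oplus\mathbb Rx_2$. Since $j(y-x_1)=B$ is invertible, the center is $W$, so there is no complex abelian factor.

The map $j_+$ sends $\mathfrak q$ isomorphically onto $\psi(\mathfrak z_1)=\mathbb RT_1\oplus\mathbb RT_2$. For every choice of $\mathfrak b=\mathbb Rb$, both $j_0(b)_+$ and $\psi(b)=j_+(Jb)$ are therefore nonzero elements of $\psi(\mathfrak z_1)$. The first violates (E3). The second violates (E2): for some $z\in\mathfrak z_1$ we have $b-z\in\ker\psi$, whereas $b\notin\ker\psi$. If we choose the metric with $\langle Jx_1,x_2\rangle\ne0$, then (E1) fails too.

Thus none of the three conditions can be added to Theorem 1(a).

### They hold for a suitable metric

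A *conjugation* is an antilinear involution.

**Lemma 4.** *Let a complex space $Q$ be the sum of a real subspace $K$ and a complex subspace $C$. Then some conjugation of $Q$ preserves both $K$ and $C$.*

*Proof.* Put $R=K\cap C$ and write $C=(R+JR)\oplus D$ with $D$ complex. Choose $x_k,y_k\in K$ such that the $x_k$ project to a complex basis of $Q/C$ and $y_k\equiv Jx_k \pmod C$. Then $d_k=x_k+Jy_k$ lies in $C$. Changing $x_k$ and $y_k$ by elements of $R$, we may assume $d_k\in D$.

The vectors $p_k=x_k-Jy_k$ form a complex basis of a complement $P$ of $C$. Let $f:P\to D$ be the antilinear map with $f(p_k)=d_k$. Since $2x_k=p_k+f(p_k)$ and $2y_k=Jp_k+f(Jp_k)$,
$$K=R\oplus\{p+f(p):p\in P\}.$$
Choose complex bases of $P$ and $D$ such that $f$ sends each basis vector to a basis vector or to $0$. Choose a complex basis of $R+JR$ consisting of a complex basis of $R\cap JR$ and a real basis of a complement of $R\cap JR$ in $R$. The conjugation fixing all these vectors preserves $C$ and $R$ and commutes with $f$. So it preserves $K$. $\square$

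**Proof of Theorem 1(b).** Let $H$ and $C$ be the real spans of the values of $\beta_+$ and $\beta_-$. Then $\mathfrak n'=H+C$, and $C$ is a complex subspace of $\mathfrak q$ by (3). We can therefore choose a complement $\mathfrak z_1$ of $\mathfrak q$ in $\mathfrak n'$ inside $H$. With $K=H\cap\mathfrak q$, we have $H=\mathfrak z_1\oplus K$ and $\mathfrak q=K+C$.

Let $\sigma$ be a conjugation of $\mathfrak q$ preserving $K$ and $C$, and let $\mathfrak b$ be its fixed space. Choose a Hermitian inner product that makes $\mathfrak z_1,J\mathfrak z_1,\mathfrak b,J\mathfrak b$ mutually orthogonal. Then (ii) and (E1) hold, and $\sigma$ is an isometry. By (4),
$$L=\mathfrak q\cap K^\perp,\qquad P_+=\mathfrak q\cap C^\perp.$$
So $\sigma$ preserves $L$, $P_+$, $P_-=L\cap JL$ and $A$. In the proof of (a) we may thus use this $\mathfrak b$, with $\mathfrak p_\pm=\mathfrak b\cap P_\pm$ and $\mathfrak a_1=\mathfrak b\cap A$.

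Since $\sigma$ preserves $L=\ker j_+$, we have $L=(L\cap\mathfrak b)\oplus(L\cap J\mathfrak b)$. Hence the sum
$$j_+(\mathfrak z_1)+j_+(J\mathfrak b)+j_+(\mathfrak b)=\psi(\mathfrak z_1)+\psi(\mathfrak b)+\operatorname{Im}(j_0)_+$$
is direct. This gives (E2) and (E3). $\square$

**Remark.** In a model, $\mathfrak n'=\mathfrak c$ if and only if the map $j$ in (2) is injective. In that case there is no complex abelian factor if and only if $\bigcap_z\ker j(z)$ contains no complex line. Both properties are asserted in [B, Proposition 5.11], but neither is automatic, even under (E1)–(E3). For the first, take $\mathfrak z_1=0$, $\psi=0$, $\mathfrak b=\mathfrak p_-$ and $j_0(\mathfrak b)=\mathbb RB\oplus\mathbb RJB$. For the second, add a central complex line to $\mathfrak v$.

## 5. Three-step complex structures

No metric is needed here. Let
$$\mathfrak n=J\mathfrak z_1\oplus\mathfrak z_1\oplus\mathfrak q\oplus\mathfrak v,$$
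where $\mathfrak q$ and $\mathfrak v$ are complex. Take real linear maps $\alpha:\Lambda^2\mathfrak v\to\mathfrak q$, $\mu:\Lambda^2\mathfrak v\to\mathfrak z_1$ and $\rho:J\mathfrak z_1\to\operatorname{Hom}_{\mathbb R}(\mathfrak v,\mathfrak q)$. Define
$$[v,w]=\alpha(v,w)+\mu(v,w),\qquad [u,v]=-[v,u]=\rho(u)v \tag{6}$$
for $v,w\in\mathfrak v$ and $u\in J\mathfrak z_1$, with all other brackets between summands zero. The values are central, so this is a Lie bracket.

**Theorem 5.**

**(a)** *Every 2-step nilpotent Lie algebra with a complex structure has the form (6). One can take $\mathfrak q=\mathfrak n'\cap J\mathfrak n'$, any complement $\mathfrak z_1$ of $\mathfrak q$ in $\mathfrak n'$, and any complex complement $\mathfrak v$ of $W$.*

**(b)** *For the bracket (6), $J$ is integrable if and only if every $\rho(u)$ is complex linear, $J$ is integrable on $(\mathfrak q\oplus\mathfrak v,\alpha)$, and $\mu(Jv,Jw)=\mu(v,w)$ for all $v,w$.*

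**(c)** *In that case $J$ is at most 3-step. It is 3-step if and only if $\rho(J\operatorname{Im}\mu)\neq0$.*

**(d)** *We have $\mathfrak n'=\mathfrak z_1\oplus\mathfrak q$ if and only if $\mu$ is onto and $\mathfrak q=\alpha(\ker\mu)+\sum_u\operatorname{Im}\rho(u)$.*

*Proof.* (a) For $c\in\mathfrak n'$, the map $\operatorname{ad}_{Jc}=2\beta_-(Jc,\cdot)$ is complex linear by (3). Its kernel contains $\mathfrak n'$, hence $W$. Its image lies in $\mathfrak n'$, hence in $\mathfrak q$. Since $W=J\mathfrak z_1\oplus\mathfrak z_1\oplus\mathfrak q$, this gives (6).

(b) The tensor $N$ is alternating and antilinear in each variable. It vanishes if one argument lies in $\mathfrak q$, or if both lie in $\mathfrak z_1\oplus J\mathfrak z_1$. So only the following values matter:
$$N(u,v)=\rho(u)v+J\rho(u)Jv,$$
$$N(v,w)=N_\alpha(v,w)+2\mu_-(v,w)+2J\mu_-(v,Jw).$$
Here $N_\alpha$ is the tensor $N$ of the bracket $\alpha$, and $2\mu_-(v,w)=\mu(v,w)-\mu(Jv,Jw)$. The three terms of $N(v,w)$ lie in $\mathfrak q$, $\mathfrak z_1$ and $J\mathfrak z_1$ respectively, so they must vanish separately.

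(c) From (6), $\mathfrak q\subset Z_1$, then $J\mathfrak z_1\oplus\mathfrak z_1\oplus\mathfrak q\subset Z_2$, and so $Z_3=\mathfrak n$. Modulo the central subspace $\mathfrak q$, the spaces $J\mathfrak n'$ and $J\operatorname{Im}\mu$ agree. Thus $J\mathfrak n'$ is central exactly when $\rho(J\operatorname{Im}\mu)=0$.

(d) The projection of $\mathfrak n'$ to $\mathfrak z_1$ is $\operatorname{Im}\mu$, and $\mathfrak n'\cap\mathfrak q=\alpha(\ker\mu)+\sum_u\operatorname{Im}\rho(u)$. $\square$

To recover [B, Theorem 6.4, Corollary 6.5], put $\mathfrak z_2=\ker\rho$ and write $J\mathfrak z_1=\mathfrak z_2\oplus\mathfrak u$, so that $\rho$ is injective on $\mathfrak u$. In the situation of (a), $\mu$ is onto, so $J$ is 3-step exactly when $\mathfrak u\neq0$. When $\mu$ is not onto, the condition $\mu\ne0$ in [B] must be replaced by the one in (c).

## 6. Existence without a case distinction

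If one asks only which algebras admit a complex structure, the two cases need not be separated. This section is independent of §§2–5.

**Theorem 6.** *An even-dimensional 2-step nilpotent Lie algebra $\mathfrak n$ admits a complex structure if and only if there is a complex subspace $F\subset\mathfrak n_{\mathbb C}$ with*
$$F+\overline F=\mathfrak n_{\mathbb C},\qquad [F,F]\cap\overline{[F,F]}=0.$$
*In that case it admits a 2-step complex structure, unless $\mathfrak n'=\mathfrak z$ and this space has odd dimension.*

*Proof.* We first prove a fact from linear algebra. Let $V$ have even dimension, and let $G\subset E\subset V_{\mathbb C}$ be complex subspaces with $G\cap\overline G=0$ and $E+\overline E=V_{\mathbb C}$. Then there is a complex subspace $\mathfrak h$ with $G\subset\mathfrak h\subset E$ and $V_{\mathbb C}=\mathfrak h\oplus\overline{\mathfrak h}$.

Indeed, take $\mathfrak h$ between $G$ and $E$, maximal subject to $\mathfrak h\cap\overline{\mathfrak h}=0$. Put $U=V_{\mathbb C}/(\mathfrak h\oplus\overline{\mathfrak h})$. By maximality, every vector in the image of $E$ in $U$ is proportional to its conjugate. That image is therefore stable under conjugation, so it is all of $U$. If $U\ne0$, then $U$, being even dimensional, contains independent real vectors $e_1,e_2$. But $e_1+ie_2$ is not proportional to its conjugate. Hence $U=0$.

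Complex structures on $\mathfrak n$ correspond, through their $i$-eigenspaces, to complex subalgebras $\mathfrak h$ with $\mathfrak n_{\mathbb C}=\mathfrak h\oplus\overline{\mathfrak h}$. Given such an $\mathfrak h$, take $F=\mathfrak h$. Given $F$, apply the fact to $G=[F,F]$ and $E=F+G$. As $G$ is central, $[\mathfrak h,\mathfrak h]\subset[F,F]\subset\mathfrak h$.

Outside the exceptional case there is an even-dimensional subspace $\mathfrak c$ with $\mathfrak n'\subset\mathfrak c\subset\mathfrak z$. Use the fact first to enlarge $[F,F]$ to a subspace $G$ with $G\oplus\overline G=\mathfrak c_{\mathbb C}$, and then apply it to $G\subset F+G$ as before. The resulting $J$ preserves $\mathfrak c$, so $W$ is central. $\square$

In the exceptional case $J\mathfrak n'\subset\mathfrak z$ is impossible by parity, as observed in [B, Corollary 4.8]. Theorem 6 shows that, on an algebra admitting some complex structure, this is the only obstruction to a 2-step one.
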